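# Optimal Covariance Estimation for Condition Number Loss Beyond the Spiked Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donoho and Ghorbani found the smallest relative condition number loss of orthogonally equivariant covariance estimators when $p/n\to\gamma$ and $\Sigma$ is the identity plus finitely many fixed spikes. We remove the spiked assumption. The population eigenvalues, bounded away from zero, may have any limiting distribution. They may include $o(n)$ spikes of any size and multiplicity, above, below or between the components of the bulk.

We identify the optimal asymptotic loss as the value of a variational problem over continuous scalar shrinkers. One data-driven estimator attains the best possible guarantee against spikes that do not show in the sample spectrum. When there are no such spikes, a variant comes arbitrarily close to the optimum. We also prove that no equivariant estimator is optimal for all spectra at once. Closed forms are given in three cases; in particular, the Donoho–Ghorbani formula and estimator remain optimal for $o(n)$ spikes, which may be tied or divergent.

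## 1. Introduction

Eigenvalue shrinkage goes back to Stein [17]. For losses that average over the spectrum, the best shrinker is known for general population spectra [10, 11]. Losses governed by extreme eigenvalues are harder, because a single direction can determine their value. The exact results we know for such losses concern spiked models of fixed rank [4, 5, 6].

The closest work is that of Donoho and Ghorbani [6], on relative condition number loss. For spikes $\ell_1>\dots>\ell_r>1$, they show that the optimal loss tends to an explicit $\kappa_1^*(\ell_1)$. It is attained by a data-driven shrinker that collapses the bulk to a constant. We determine what replaces these statements for a general spectrum.

### 1.1 Setting

- **[Distribution]** The $n$ rows of $X$ are i.i.d. $N(0,\Sigma)$ in $\mathbb R^p$. Write $S=X'X/n=V\Lambda V'$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_p$ and eigenvectors $v_i$.
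- **[PGA]** $p/n\to\gamma\in(0,\infty)$.
- **[$\kappa$-Loss]** $L(\hat\Sigma)=\kappa(\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2})$, where $\kappa$ is the condition number.
- **[Equivariance]** An orthogonally equivariant (OE) procedure has the form $V\operatorname{diag}(d)V'$, where $d$ is a measurable function of $\Lambda$, constant on the null space of $S$ [6, §2.5]. It may depend on $n$ and on the eigenvalues of $\Sigma$.
- **[Spectrum]** $\Sigma\succeq\tau I$ for a fixed $\tau>0$. The eigenvalue distribution of $\Sigma$ converges weakly to a probability measure $H$ on $[\tau,\infty)$. The set $\operatorname{sp}\Sigma$ converges in Hausdorff distance to a closed set $F\subset[\tau,\infty]$.

Here $[\tau,\infty]$ carries the metric $|1/\ell-1/\tilde\ell|$, and supports are taken in this compact space. The convergence to $F$ therefore always holds along a subsequence.

Points of $F\setminus\operatorname{supp}H$ are *spikes*. Following the phase transition of [1], we call a spike *hidden* if it lies in the closed set
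$$\mathcal I=\operatorname{supp}H\ \cup\ \Big\{\ell\in[\tau,\infty):\ \gamma\int\frac{t^2\,dH(t)}{(\ell-t)^2}\ge1\Big\},$$
and *visible* otherwise.

### 1.2 Optimality

Formula (2.4) defines a finite number $\kappa^*(H,F)$, which depends only on $H$, $F$ and $\gamma$.

**Theorem 1 (Optimal Asymptotic Loss).** *Every sequence of OE procedures satisfies*
$$\liminf_n L(\hat\Sigma)\ge\kappa^*(H,F)\quad a.s.$$
*There are deterministic continuous functions $\eta_n$ with $L(\eta_n(S))\to\kappa^*(H,F)$ a.s.*

Section 4 constructs OE estimators $\hat\Sigma^\delta$, $0<\delta\le\infty$, from the data and $\tau$ alone.

**Theorem 2 (Data-Driven Optimality).**

*(a) Under [Spectrum], $\limsup_nL(\hat\Sigma^\infty)\le\kappa^*(H,F\cup\mathcal I)$ a.s.*

*(b) If there are no hidden spikes, then $\lim_{\delta\to0}\limsup_nL(\hat\Sigma^\delta)=\kappa^*(H,F)$ a.s., along any sequence $\delta\to0$.*

The guarantee in (a) is exactly minimax over spectra with a given bulk and given visible spikes. Indeed, $(H,F\cup\mathcal I)$ is one of those spectra, and Theorem 1 applies to it.

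### 1.3 Closed Forms

Put $x=\ell-1$ and $\ell_1^+=1+(\gamma+\sqrt{\gamma^2+8\gamma})/2$. The function found in [6] is $\kappa_1^*(\ell)=\ell$ for $1\le\ell\le\ell_1^+$, and
$$\kappa_1^*(\ell)=\frac{1+\sqrt\Delta}{1-\sqrt\Delta},\qquad \Delta=\frac{\gamma(x^2-\gamma)}{x((1+\gamma)x+2\gamma)},\qquad \ell_1^+<\ell\le\infty .$$
Let $\mathrm{MP}_\gamma$ be the Marčenko–Pastur law with mean one, and set
$$k_\ell(\lambda)=\frac{\gamma\ell}{\gamma\ell+(\ell-1)(\ell-\lambda)}.$$

**Theorem 3 (Explicit Optimal Losses).**

*(a) Let $H=\delta_1$, $F\subset[1,\infty]$ and $\ell_1=\max F$. Then $\kappa^*=\kappa_1^*(\ell_1)$. Both the pathwise infimum $\inf_{OE}L$ and the loss of the estimator of [6] converge to this value a.s.*

*(b) Let $H=\delta_1$ and $F\subset[1-\sqrt\gamma,1+\sqrt\gamma]$, with $\ell_-=\min F<1<\ell_+=\max F$. Then $\kappa^*$ is the root larger than $\max(\ell_+,1/\ell_-)$ of*
$$(\kappa-\ell_+)(\ell_--1/\kappa)=\Omega^2(\ell_+-1)(1-\ell_-),\qquad \Omega=\int\sqrt{k_{\ell_+}k_{\ell_-}}\,d\mathrm{MP}_\gamma<1 .$$

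*(c) Let $H$ be the law of the reciprocal of an $\mathrm{MP}_{\gamma_0}$ variable, $\gamma_0<1$, and let $F=\operatorname{supp}H$. Then $\eta(\lambda)=\lambda+\gamma/\gamma_0$ is optimal, and*
$$\kappa^*=\Big(\frac{1+\sqrt{\gamma_1}}{1-\sqrt{\gamma_1}}\Big)^2,\qquad\gamma_1=\frac{\gamma\gamma_0}{\gamma+\gamma_0}.$$

Part (a) contains the two main theorems of [6]. It extends them to $o(n)$ spikes, with no separation or boundedness assumption.

### 1.4 Insights

1. *Collapsing the bulk can be suboptimal.* In (b) there are no sample outliers, and collapse gives loss $\ell_+/\ell_-$. This is the root for $\Omega=1$, so the optimum is strictly smaller.
2. *The worst-case bound $\kappa_1^*(\infty)$ does not extend to other bulks.* As $\gamma_0\uparrow1$, the value in (c) tends to $\kappa_1^*(\infty)^2$.
3. *The literal extension of [6] is false.* That extension would give one estimator that matches the pathwise infimum for every spectrum. It fails for two separate reasons.

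**Theorem 4 (Limits of Adaptation).** *Let $\Sigma_h=\operatorname{diag}(1+h,1,\dots,1,1-h)$, with optimal loss $\kappa_h^*$. For every sufficiently small $h>0$ there is $c>0$ with the following properties.*

*(a) If OE procedures satisfy $P(L\le1+c)\to1$ when $\Sigma=I$, then they satisfy $P(L\le\kappa_h^*+c)\to0$ when $\Sigma=\Sigma_h$.*

*(b) When $\Sigma=\Sigma_h$, $\limsup_n\inf_{OE}L\le\kappa_h^*-c$ a.s.*

Thus hidden spikes cannot be ignored in Theorem 2. Also, the pathwise infimum, which selects a procedure after seeing $V'\Sigma V$, is in general unattainable even when the spectrum is known.

### 1.5 Mathematical Structure

The upper bounds rest on strong asymptotic freeness [7, 12]. Our treatment of spikes is related to the study of outliers of polynomials in random matrices [2].

The main work is the lower bound, since $d_i$ may vary arbitrarily with $i$. We show that any such rule can be smoothed at negligible cost. Where sample eigenvalues are plentiful, we use a Rao–Blackwell argument. Where they are scarce, we use loop equations for the law of $V$ given $\Lambda$. Loop equations on the orthogonal group, and the change of variables behind them, are established tools [3, 9].

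Theorem 3(c) uses the conjugate prior familiar from [8]. Theorem 4(a) uses the contiguity of weak spikes [13, 14].

## 2. Basic Tools

"Eventually" means almost surely for all large $n$. For a symmetric matrix, $\operatorname{osc}$ is the largest eigenvalue minus the smallest. By equivariance we may take $\Sigma$ diagonal.

### 2.1 The Empirical Pivot

Write $S=\Sigma^{1/2}W\Sigma^{1/2}$ with $W=ZZ'$, where $Z$ is $p\times n$ with i.i.d. $N(0,1/n)$ entries. Put
$$\Theta=\Sigma^{-1},\quad M=V'\Theta V,\quad \Gamma=I+\Lambda,\quad T=\Gamma^{1/2}M\Gamma^{1/2},\quad B=W+\Theta,\quad N=B^{-1/2}\Theta B^{-1/2}.$$
Let $\mathcal E$ be the class of shrinkers $\eta(\lambda)=(1+\lambda)\phi(1/(1+\lambda))$, with $\phi$ positive and continuous on $[0,1]$. We metrize it by the uniform norm of $\phi$. The polar decomposition $\Theta^{1/2}V\Gamma^{1/2}=B^{1/2}O$ gives
$$B=OTO',\qquad N=O\Gamma^{-1}O',\qquad \Theta^{1/2}\eta(S)\Theta^{1/2}=B^{1/2}\phi(N)B^{1/2}.\tag{2.1}$$
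This form of the pivot stays bounded when spikes diverge.

**Lemma 1 (Uniform Bounds).** *There is $C_0=C_0(H,\tau,\gamma)$ such that, for large $n$, with probability at least $1-e^{-cn}$,*
$$C_0^{-1}I\preceq B\preceq C_0I,\qquad C_0^{-1}I\preceq T\preceq C_0I.\tag{2.2}$$

### 2.2 The Asymptotic Pivot

Let $w$ and $\theta$ be free self-adjoint elements generating a unital $C^*$-algebra $\mathcal A$ with faithful trace $\varphi$. Here $w$ has law $\mathrm{MP}_\gamma$, and $\theta$ has the law of $1/t$ for $t\sim H$. Let $\mathcal A$ act on two copies of its $L^2$ space, $\mathcal H=L^2(\varphi)\oplus L^2(\varphi)$, and put $y=(\sqrt\gamma\,w^{1/2},0)\in\mathcal H$. On $\mathbb C\oplus\mathcal H$ define, for $\ell\in[\tau,\infty]$,
$$\mathbf w=\begin{pmatrix}1&y^*\\ y&w\end{pmatrix},\qquad \boldsymbol\theta_\ell=\begin{pmatrix}1/\ell&0\\0&\theta\end{pmatrix}.$$

**Lemma 2 (Convergence to the Asymptotic Pivot).** *For every noncommutative polynomial $q$ and every $\epsilon>0$ there is $c>0$ such that, for large $n$,*
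$$P\Big(\Big|\,\|q(W,\Theta)\|-\max_{\ell\in F}\|q(\mathbf w,\boldsymbol\theta_\ell)\|\,\Big|>\epsilon\Big)\le e^{-cn}.$$

Any $\ell$ can be adjoined to $F$ by adding one spike. Hence Lemmas 1 and 2 show that $\mathbf b_\ell=\mathbf w+\boldsymbol\theta_\ell\succeq C_0^{-1}$ for all $\ell$. Define
$$\mathbf n_\ell=\mathbf b_\ell^{-1/2}\boldsymbol\theta_\ell\mathbf b_\ell^{-1/2},\qquad A(\ell,\eta)=\mathbf b_\ell^{1/2}\phi(\mathbf n_\ell)\mathbf b_\ell^{1/2}.\tag{2.3}$$
These operators are norm continuous in $\ell\in[\tau,\infty]$. They take the place of the $2\times2$ blocks of [5, 6]. Set
$$K(\eta;H,F)=\frac{\max_{\ell\in F}\max\operatorname{sp}A(\ell,\eta)}{\min_{\ell\in F}\min\operatorname{sp}A(\ell,\eta)},\qquad \kappa^*(H,F)=\inf_{\eta\in\mathcal E}K(\eta;H,F).\tag{2.4}$$

By polynomial approximation, Lemma 2 extends to expressions built from sums, products and continuous functional calculus. In particular, with exponentially small deviation probabilities,
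$$L(\eta(S))\to K(\eta;H,F),\qquad \operatorname{sp}N\to\bigcup_{\ell\in F}\operatorname{sp}\mathbf n_\ell .\tag{2.5}$$
The second convergence is in Hausdorff distance. By (2.1) and (2.2), the first is uniform on compact subsets of $\mathcal E$.

## 3. Optimality over All Equivariant Procedures

Put $g_i=1+\lambda_i$ and $z_i=\log g_i$. Choose the signs of the $v_i$, and the basis of the null space, uniformly at random. Comparison with the case $\Sigma=I$ shows that, given $\Lambda$, the matrix $V$ has Haar density proportional to
$$\exp(-\tfrac n2\operatorname{tr}\Lambda M)\ \propto\ \exp(-\tfrac n2\operatorname{tr}T).\tag{3.1}$$

**Lemma 3 (Narrow Windows).** *Given $z_*,\epsilon>0$, there are $\delta>0$ and $R<\infty$ such that eventually the following hold.*

*(i) If the $z_i$, $i\in I$, lie in a subinterval of $[z_*,\infty)$ of length $\delta$, then*
$$|I|\le\epsilon n,\qquad \operatorname{osc}T_{II}\le\epsilon,\qquad \max_{i\in I}g_i\cdot\operatorname{osc}M_{II}\le\epsilon.$$

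*(ii) At most $\epsilon n$ indices have $z_i\ge R$, and each of them has $|T_{ii}-1-\gamma|\le\epsilon$.*

The next lemma handles windows that contain many eigenvalues.

**Lemma 4 (Averaging).** *Let $D_1,D_2,E$ be symmetric $k\times k$ matrices with $\|E\|\le1$ and $n\operatorname{osc}D_1\operatorname{osc}D_2\le\epsilon k$. Let $O\in O(k)$ have density proportional to $\exp(-\frac n2\operatorname{tr}OD_1O'D_2)$. For every unit vector $x$,*
$$P\big(|x'OEO'x-k^{-1}\operatorname{tr}E|\ge3\epsilon\big)\le2e^{-k\epsilon^2/2}.$$

The remaining eigenvalues are few, but they can still determine the loss. Call $i$ and $j$ *$\delta$-close* if $|z_i-z_j|\le\delta$ or $\min(z_i,z_j)\ge1/\delta$. Call a matrix *$(\epsilon,\delta)$-regular* if it is within $\epsilon$, in operator norm, of a diagonal matrix whose entries at $\delta$-close indices differ by at most $\epsilon$.

**Lemma 5 (Thin Sets).** *Given $z_*,\epsilon>0$ and $k\in\mathbb N$, there is $\delta>0$ with the following property. Let $J\subset\{i:z_i\ge z_*\}$. Let $Q$ be a product of at most $k$ factors, each equal to $T$ or to a diagonal contraction vanishing on $J$. Suppose that $J$ and the diagonal factors are functions of $\Lambda$. Then eventually $|J|\le\delta n$ implies that $Q_{JJ}$ is $(\epsilon,\delta)$-regular.*

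Together these give the key reduction.

**Lemma 6 (Smoothing).** *There is a constant $C$ with the following property. For every OE sequence and every small $\epsilon>0$, there is a compact $\mathcal E_\epsilon\subset\mathcal E$ such that eventually*
$$L(\hat\Sigma)\le\kappa^*(H,F)\quad\Longrightarrow\quad\min_{\eta\in\mathcal E_\epsilon}L(\eta(S))\le(1+C\epsilon)L(\hat\Sigma).$$

## 4. A Data-Driven Shrinker

Let $\mathcal C_n$ be the set of diagonal $\tilde\Sigma\succeq\tau I$ such that each observed $\lambda_i$ lies between its $n^{-4}$ and $1-n^{-4}$ quantiles under $\tilde\Sigma$. Let $\mathcal C_n^\delta$ consist of those members whose spectrum lies in the closed $\delta$-neighborhood of the spectrum of every member. Thus $\mathcal C_n^\infty=\mathcal C_n$.

Fix a dense sequence $(\eta^{(k)})$ in $\mathcal E$. Let $Q_n(k,\tilde\Sigma)$ be the $1-n^{-3}$ quantile of the loss of $\eta^{(k)}(S)$ when the covariance is $\tilde\Sigma$. Define
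$$\hat\Sigma^\delta=\eta^{(\hat k)}(S),\qquad \hat k=\operatorname*{arg\,min}_{k\le n}\ \sup_{\tilde\Sigma\in\mathcal C_n^\delta}Q_n(k,\tilde\Sigma),$$
with $\hat k=1$ if $\mathcal C_n^\delta$ is empty.

**Lemma 7 (What the Data Identify).** *Almost surely, every sequence $\tilde\Sigma_n\in\mathcal C_n$, along any infinite set of $n$, has a subsequence satisfying [Spectrum] with a limit $(H,\tilde F)$ such that $\tilde F\setminus\mathcal I=F\setminus\mathcal I$.*

## 5. The White Bulk

Let $H=\delta_1$ and $\ell<\infty$, and let $e$ be the first coordinate vector of $\mathbb C\oplus\mathcal H$. Put $\boldsymbol\sigma_\ell=I+(\ell-1)ee^*$ and $\mathbf s_\ell=\boldsymbol\sigma_\ell^{1/2}\mathbf w\boldsymbol\sigma_\ell^{1/2}$. As in (2.1),
$$A(\ell,\eta)=\boldsymbol\sigma_\ell^{-1/2}\eta(\mathbf s_\ell)\boldsymbol\sigma_\ell^{-1/2}.$$
A Schur complement gives $e^*(\mathbf s_\ell-z)^{-1}e=-1/[z(1+\ell\underline m(z))]$. Here $\underline m$ is the companion Stieltjes transform of $\mathrm{MP}_\gamma$, which solves $z\underline m^2+(z+1-\gamma)\underline m+1=0$. By Stieltjes inversion, the spectral measure of $e$ is
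$$\mu_\ell=k_\ell\,\mathrm{MP}_\gamma+c_\ell^2\,\delta_{\lambda(\ell)},\qquad \lambda(\ell)=\ell+\frac{\gamma\ell}{x},\qquad c_\ell^2=\frac{x^2-\gamma}{x(x+\gamma)}\mathbf 1_{\{x^2>\gamma\}},\tag{5.1}$$
where $x=\ell-1$. The spectrum of $\mathbf s_\ell$ is $\operatorname{supp}\mathrm{MP}_\gamma$, together with the simple eigenvalue $\lambda(\ell)$ when $x^2>\gamma$. Problem (2.4) thus reduces to scalar inequalities, which we solve in Appendix A.4.

## 6. Conclusion

For every spectrum considered here, continuous scalar shrinkage is optimal among equivariant procedures. By the Kantorovich identity of [6], the best asymptotic relative Sharpe ratio guarantee is therefore $\frac12(\kappa^*+1/\kappa^*+2)^{1/2}$. Hidden spikes affect both the optimal loss and the optimal rule, and they prevent universal adaptation.

Some restrictions remain. The proofs use Gaussian data and the lower bound $\tau$. For general $H$ the value is variational. We make no claim that $\hat\Sigma^\delta$ can be computed efficiently, and we do not know whether the double limit in Theorem 2(b) can be removed.

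## Appendix A. Proofs

### A.1 Proofs for Section 2

**Proof of Lemma 1.** Choose $R$ so that at most $n/4$ eigenvalues of $\Sigma$ exceed $R$ for large $n$. Let $P$ project onto their eigenspace. With probability $1-e^{-cn}$, we have $\|Z\|\le2+\sqrt\gamma$ and $\|Z'Px\|\ge\|Px\|/3$ for all $x$. The upper bound follows. Since $x'Bx=\|Z'x\|^2+x'\Theta x$, the lower bound follows from
$$\|(I-P)x\|^2\le R\,x'\Theta x,\qquad \|Px\|\le3\|Z'x\|+3\|Z\|\,\|(I-P)x\|.\qquad\square$$

**Proof of Lemma 2.** Matrices *converge strongly* if the normalized trace and the norm of every polynomial converge to those of a tuple in a $C^*$-algebra with faithful trace. We use the following theorem [7, §4], the real version of [12]. If deterministic real matrices converge strongly, then a.s. they do so jointly with a normalized GOE matrix, whose limit is a semicircular element free from their limits.

Split $\Theta=\Theta_1\oplus\Theta_0$, with $\Theta_1$ of size $r=o(n)$, so that
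$$\operatorname{sp}\Theta_0\to\operatorname{sp}\theta,\qquad \operatorname{sp}\Theta_1\to\{1/\ell:\ell\in F\}.$$
To do so, put into $\Theta_1$ an $n^{-1/2}$-net of $\operatorname{sp}\Theta$, and all eigenvalues farther than $\epsilon_n$ from $\operatorname{sp}\theta$, where $\epsilon_n\to0$ slowly. Split the rows of $Z$ accordingly, and put $W_0=Z_0Z_0'$ and $Y=Z_0Z_1'$. Since $Z_0$ is a rescaled off-diagonal block of a GOE matrix, $(W_0,\Theta_0)$ converges strongly to $(w,\theta)$.

For fixed $D$, the Hanson–Wright inequality and a net give $\|Z_1DZ_1'-n^{-1}(\operatorname{tr}D)I\|\le\epsilon\|D\|$, outside probability $C^re^{-c\epsilon^2n}$. Conditioning on $Z_0$, we obtain a.s., in norm,
$$Z_1Z_1'-I\to0,\qquad Y'q(W_0,\Theta_0)Y-\langle y,q(w,\theta)y\rangle I\to0 .$$

Fix such a realization and any subsequence. Pass to the $C^*$-algebra of bounded matrix sequences modulo null sequences, whose norm is the $\limsup$. Represent it faithfully on $\mathcal K_1\oplus\mathcal K_0$, split by the block projections. Then $(W_0,\Theta_0)$ defines a representation $\pi$ of $\mathcal A$ on $\mathcal K_0$, and $Y^*\pi(a)Y=\langle y,ay\rangle I$. Consequently
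$$u\otimes ay\mapsto\pi(a)Yu$$
extends to an isometry from $\mathcal K_1\otimes\overline{\mathcal Ay}$ onto a reducing subspace of $\mathcal K_0$.

So $(W,\Theta)$ is the direct sum of a representation of $(w,\theta)$ and the pair $(I\otimes\mathbf w,\ \Theta_1\oplus(I\otimes\theta))$ on $\mathcal K_1\otimes(\mathbb C\oplus\overline{\mathcal Ay})$. By the spectral theorem for $\Theta_1$, the norm of $q$ on the latter space is
$$m_q=\max_{\ell\in F}\big\|q(\mathbf w,\boldsymbol\theta_\ell)|_{\mathbb C\oplus\overline{\mathcal Ay}}\big\|.$$
Also $\limsup\|q(W,\Theta)\|\ge\|q(w,\theta)\|$, because traces converge and $\varphi$ is faithful. Along every subsequence the $\limsup$ is therefore $\max(m_q,\|q(w,\theta)\|)$. This equals $\max_\ell\|q(\mathbf w,\boldsymbol\theta_\ell)\|$, since $\mathcal H$ contains a second copy of $L^2(\varphi)$.

Finally, $\|q(ZZ',\Theta)\|$ is Lipschitz in $Z$ on $\{\|Z\|\le2+\sqrt\gamma\}$. Gaussian concentration for a Lipschitz extension gives the exponential bound. $\square$

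### A.2 Proofs for Section 3

**Proof of Lemma 3.** Let $m=\min(n,p)$ and $\Phi(D)=\int\exp(-\frac n2\operatorname{tr}DV'\Theta V)\,dV$, with Haar measure. The function $\log\Phi$ is convex and orthogonally invariant, and
$$\Phi(\Lambda+D)/\Phi(\Lambda)=\mathbb E[e^{-\frac n2\operatorname{tr}DM}\mid\Lambda].$$
The unordered nonzero eigenvalues have density proportional to
$$\Phi(\Lambda)\prod_{i\le m}\lambda_i^{(|n-p|-1)/2}\prod_{i<j\le m}|\lambda_i-\lambda_j|.$$
For $i,j\le m$ put
$$t_i=\lambda_i\mathbb E[M_{ii}\mid\Lambda],\qquad \psi_i(s)=\tfrac2n\log\mathbb E[e^{-\frac n2s(\lambda_iM_{ii}-t_i)}\mid\Lambda],\qquad u_{ij}=1-\lambda_j/\lambda_i .$$
Each $\psi_i$ is convex and nonnegative, and vanishes at $0$.

*Step 1: moving one eigenvalue.* Let $r_i(s)$ be the factor by which the density changes when $\lambda_i$ is multiplied by $1+s$. Then $\mathbb E\sum_ir_i(s)=m/(1+s)$. By Markov's inequality, eventually $\int_{-1/2}^{1/2}r_i\le n^3$ for all $i$. For a fixed bounded probability density $\nu$ on $[-\frac12,\frac12]$, Jensen's inequality now gives, uniformly in $i$,
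$$\int\Big[\psi_i(s)-st_i+\frac{|n-p|-1}n\log(1+s)+\frac2n\sum_{j\ne i}\log\Big|1+\frac s{u_{ij}}\Big|\Big]\nu(s)\,ds\le o(1).\tag{A.1}$$
Take $\nu$ uniform. Since $\int_{-1/2}^{1/2}\log|1+s/u|\,ds\ge\log_+(1/|u|)-2$, we get
$$\frac1n\sum_{j\ne i}\log_+(1/|u_{ij}|)\le C.\tag{A.2}$$
Thus a set $I$ on which $\lambda$ varies by a factor at most $1+\delta_1$ has $|I|\le1+Cn/\log(1/\delta_1)$.

Next take $\nu$ proportional to the Cauchy density $\varrho/[\pi(s^2+\varrho^2)]$, with $\varrho\le1/4$. Over the whole line, the Cauchy integral of $\log|1+s/u|$ is $\frac12\log(1+\varrho^2/u^2)\ge0$. The part from $|s|>\frac12$ is at most $C\varrho(1+\log_+(1/|u|))$. The term $st_i$ integrates to zero, and $\log(1+s)$ contributes $O(\varrho)$. By (A.1) and (A.2), eventually $\int\psi_i\,\nu\le C\varrho$.

Convexity gives $\psi_i(\pm s)\ge s\psi_i(\pm\varrho)/\varrho$ for $s\ge\varrho$. Hence $\psi_i(\pm\varrho)\le C\varrho/\log(1/\varrho)$. Given $\epsilon_1>0$, we can therefore fix $\varrho$ so that eventually
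$$\psi_i(\pm\varrho)\le\epsilon_1\varrho\qquad\text{for all }i\le m.$$

*Step 2: quadratic forms.* Let $I$ be as above, with largest eigenvalue $\lambda_i$ and smallest $\lambda_k$. Let $x$ be a unit vector supported on $I$. Ky Fan's majorization for the eigenvalues of a sum, and the Schur convexity of $\Phi$, give for $s>0$
$$\Phi(\Lambda+sxx')\le\Phi(\Lambda+se_ie_i'),\qquad \Phi(\Lambda-sxx')\le\Phi(\Lambda-se_ke_k').$$
Use $s=\varrho\lambda_i$ and $s=\varrho\lambda_k$ in Chernoff's bound. Outside conditional probability $2e^{-n\epsilon_1\varrho/2}$,
$$\lambda_ix'Mx\ge t_i-2\epsilon_1,\qquad\lambda_kx'Mx\le t_k+2\epsilon_1.\tag{A.3}$$
For singletons this gives $|\lambda_iM_{ii}-t_i|\le2\epsilon_1$ eventually. So $t_i\le C$ by (2.2).

To compare $t_k$ with $t_i$, exchange the $i$th and $k$th diagonal entries of $\Lambda+\varrho\lambda_ke_ke_k'$. This leaves $\Phi$ unchanged and gives $\Lambda+D$, with
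$$D=((1+\varrho)\lambda_k-\lambda_i)e_ie_i'+(\lambda_i-\lambda_k)e_ke_k'.$$
By Jensen's inequality, $\psi_k(\varrho)-\varrho t_k\ge-\varrho t_i-\delta_1t_k$. Hence $t_k\le t_i+2\epsilon_1$ when $\delta_1$ is small.

Apply (A.3) on an $\epsilon_1$-net of size $(3/\epsilon_1)^{|I|}$, for each of the at most $m^2$ intervals of indices. For small $\delta_1$ the union bound is summable. We obtain $\operatorname{osc}(\lambda_iM_{II})\le C\epsilon_1$ for all such $I$. On a $z$-window of length $\delta$ in $[z_*,\infty)$, the ratio $g_i/\lambda_i$ is bounded, $\lambda$ varies by a factor $1+O(\delta)$, and $\|T_{II}-g_iM_{II}\|=O(\delta)$. This proves (i).

*Step 3: large eigenvalues.* The $j$th eigenvalue of $S$ is at most $\|W\|$ times that of $\Sigma$. So the sample eigenvalue distributions are tight, which gives the count in (ii).

Let $\lambda_i\ge R_1$. Use (A.1) with $\nu$ uniform on $[0,\varrho]$ or on $[-\varrho,0]$, and drop $\psi_i$. Terms with $\lambda_j\le\sqrt{R_1}$ have $|u_{ij}-1|\le R_1^{-1/2}$. The other terms form a fraction that vanishes as $R_1\to\infty$. Each of them has integral at least $-C$, since $\int_0^1\log|1+vt|\,dt$ is bounded below over real $v$.

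As $|n-p|+2m=n+p$, for large $R_1$ we get
$$\int[(1+\gamma)\log(1+s)-st_i]\,\nu(s)\,ds\le\varrho^2.$$
The two choices of $\nu$ give $|t_i-1-\gamma|\le C\varrho$. Taking $\varrho$ and $\epsilon_1$ small proves (ii). $\square$

The next two proofs use one change of variables. Let a probability on an orthogonal group have Haar density $e^{-U}$. Let $\mathsf X$ be a smooth vector field with flow $\Psi_s$, and put $\mathcal D=\operatorname{div}\mathsf X-\mathsf XU$. Liouville's formula gives $P(\Psi_t\mathcal F)=\mathbb E[\mathbf 1_{\mathcal F}\exp\int_0^t\mathcal D\circ\Psi_s\,ds]$. Therefore
$$\mathcal D\circ\Psi_s\ge\beta\ \text{ on }\mathcal F\text{ for }0\le s\le t\quad\Longrightarrow\quad P(\mathcal F)\le e^{-\beta t}.\tag{A.4}$$
Left- and right-invariant vector fields have zero divergence.

**Proof of Lemma 4.** After a rotation, $x=e_1$. Put $A=OEO'$, and use the flow $\dot O=\xi O$ with $\xi=\sum_{j\ge2}A_{j1}(e_je_1'-e_1e_j')$. The derivative of $A_{j1}$ along the $j$th generator is $A_{11}-A_{jj}$. So $\operatorname{div}\mathsf X=kA_{11}-\operatorname{tr}A$.

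The trace norm of $\xi$ is at most $2$, and $\|[OD_1O',D_2]\|\le\frac12\operatorname{osc}D_1\operatorname{osc}D_2$. Hence $|\mathsf XU|\le\epsilon k$. Also $|\dot A_{11}|\le2$. If initially $A_{11}\ge k^{-1}\operatorname{tr}E+3\epsilon$, then $\mathcal D\ge\epsilon k$ up to time $\epsilon/2$. Apply (A.4), and repeat with $-E$. $\square$

**Proof of Lemma 5.** We induct on the length, for all tolerances at once. The claim is trivial if $Q$ is empty or begins with a diagonal factor. Let $Q=TG$.

*Nearby indices.* Choose $h\le z_*/2$ so that Lemma 3(i), with tolerance $\epsilon$, holds for windows of length $h$ in $[z_*/2,\infty)$. Put $\chi_{ij}=\min(1,|z_i-z_j|/h)$, and write $\circ$ for the entrywise product.

The matrix $(1-\chi)\circ T$ is the average, over translates of a grid of mesh $h$, of the block-diagonal part of $T$. Every block that meets $J$ is within $\epsilon$ of its own diagonal. Hence
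$$Q_{JJ}=(\operatorname{diag}T)_{JJ}\,G_{JJ}+[(\chi\circ T)G]_{JJ}+O(\epsilon),\tag{A.5}$$
with a constant that depends only on $C_0$ and $k$. By Lemma 3, $(\operatorname{diag}T)_{JJ}$ is $(\epsilon,\delta)$-regular for small $\delta$.

*Distant indices.* Let $\omega(u)=\min(1,|u|/h)/(1-e^u)$ with $\omega(0)=0$, and put $\omega_{ij}=\omega(z_i-z_j)$. The function $\omega$ is bounded, is Lipschitz on each open half-line, and has limits at $\pm\infty$. Moreover $\omega_{ij}+\omega_{ji}=\chi_{ij}$, and $\sqrt{g_i/g_j}\,\omega_{ij}$ is antisymmetric.

Condition on $\Lambda$ and fix unit vectors $x,y$. Put
$$Y=Gyx'+xy'G',\qquad\zeta=\omega\circ Y,\qquad \dot V=V\,\Gamma^{1/2}\zeta\,\Gamma^{-1/2}.$$
This is a flow on $O(p)$, and along it $\dot T=T\zeta+\zeta'T$. By (3.1),
$$\mathsf XU=n\operatorname{tr}T\zeta=n\,x'(\chi\circ T)Gy.$$

Let $\mathsf X^{ij}$ be the left-invariant field given by $\zeta=\omega_{ij}e_ie_j'+\omega_{ji}e_je_i'$. Then $\mathsf X=\sum_{i<j}Y_{ij}\mathsf X^{ij}$, so $\operatorname{div}\mathsf X=\sum_{i\ne j}x_i\mathsf X^{ij}(Gy)_j$. Each factorization $G=G_1TG_2$ contributes
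$$\sum_{i\ne j}x_i\Big[\omega_{ji}(G_1T)_{jj}(G_2y)_i+\omega_{ij}(G_1)_{jj}(TG_2y)_i+\omega_{ij}(G_1T)_{ji}(G_2y)_j+\omega_{ji}(G_1)_{ji}(TG_2y)_j\Big].$$
While $\|T\|\le2C_0$, the last two terms sum to $O(\sqrt n)$, by Cauchy–Schwarz in the Frobenius norm. Therefore $\mathcal D/n=x'\mathcal Ry+O(n^{-1/2})$, where
$$\mathcal R=\sum_{G=G_1TG_2}\big(D_{G_1}G_2+\tilde D_{G_1}TG_2\big)-(\chi\circ T)G.$$
Here $D_{G_1}$ and $\tilde D_{G_1}$ are diagonal, with $i$th entries $\frac1n\sum_j\omega_{ji}(G_1T)_{jj}$ and $\frac1n\sum_j\omega_{ij}(G_1)_{jj}$.

While $\|T\|\le2C_0$, the norms $\|\zeta\|_F$, $\|\dot T\|_F$ and $\|\dot{\mathcal R}\|$ are bounded in terms of $h,k,C_0,\gamma$. So if initially $\|T\|\le C_0$ and $x'\mathcal Ry\ge\epsilon$, then $\mathcal D\ge n\epsilon/2$ for a fixed positive time. By (A.4), this event has probability at most $e^{-cn}$, uniformly in $\Lambda,x,y$. Take a union bound over two $\frac14$-nets of unit vectors supported on $J$, each of size $9^{|J|}$. For small $\delta$ it gives $\|\mathcal R_{JJ}\|\le2\epsilon$ eventually.

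*Closing the induction.* The matrices $D_{G_1}$ and $\tilde D_{G_1}$ are bounded. On $J$ they are regular with any prescribed tolerance once $\delta$ is small. To see this, consider the two ways in which indices $i,i'$ can be close.

- If $|z_i-z_{i'}|\le\delta$, the Lipschitz bound on $\omega$ handles all $z_j$ except those between $z_i$ and $z_{i'}$. These are few by Lemma 3(i).
- If $z_i,z_{i'}\ge1/\delta$, the limits of $\omega$ handle all $z_j\le1/(2\delta)$. The others are few by Lemma 3(ii).

The words $G$, $G_2$ and $TG_2$ are shorter than $Q$. Apply the induction hypothesis to them with a tolerance that is small relative to $h$. Then (A.5) and the bound on $\mathcal R_{JJ}$ show that $Q_{JJ}$ is $(C\epsilon,\delta)$-regular, with $C$ independent of $h$ and $\epsilon$. $\square$

**Proof of Lemma 6.** Constants $c,C$ do not depend on $\epsilon$. Write $\hat\Sigma=V\Gamma E^{-1}V'$, with $E=E(\Lambda)$ diagonal and scaled to have largest entry $1$. The loss is the least ratio $b/a$ for which
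$$aE\preceq T\preceq bE.\tag{A.6}$$
If the loss is at most $\kappa^*$ and (2.2) holds, then $a,b\in[c,C]$ and $E\succeq cI$. We may therefore reset $E=I$ whenever $\hat\Sigma$ is singular or $E\succeq cI$ fails.

Rounding $a$ down and $b$ up to powers of $1+\epsilon$ leaves finitely many pairs. So fix $(a,b)$. It suffices to show that, eventually, (A.6) yields a shrinker in a fixed compact set with loss at most $(1+C\epsilon)b/a$.

*Step 1: bins.* Choose a small $z_0\le\epsilon$, and call $[0,z_0)$ the bottom bin. If $\gamma<1$, it is eventually empty.

If $\gamma\ge1$, then for small $u$ the matrix $W$ eventually has at least $c\sqrt u\,n$ eigenvalues below $u$. On their span, $x'\Theta x\ge(C_0^{-1}-u)\|x\|^2$. By the min–max principle, $S$ has as many eigenvalues below $2C_0u$. So the bottom bin $I$ has $|I|\ge c\sqrt{z_0}\,n$. For small $z_0$ it therefore satisfies
$$n\operatorname{osc}\Lambda_{II}\operatorname{osc}M_{II}\le\epsilon|I|,\tag{A.7}$$
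because the left side is at most $2nz_0/\tau$.

Let $\delta_0<1$ come from Lemma 5, for $z_*=z_0/2$ and the tolerance and length required in Step 3. That tolerance and length depend only on $\epsilon$. Now choose, in order:

- $R\ge1/\delta_0+1$, so that the top bin $[R,\infty)$ holds at most $\delta_0n/4$ indices. Put $\beta=\delta_0/(4R)$.
- A partition of $[z_0,R)$ into bins of equal length $\delta\le\min(z_0,\delta_0)/2$, so short that Lemma 3(i) holds with tolerance $\epsilon\beta$.
- A *margin* of length $\delta'<\delta$ at the right end of each bounded bin, so short that the margins hold at most $\delta_0n/4$ indices in total.

Call a bin of length $\delta$ *heavy* if it holds at least $\beta\delta n$ indices. The bottom bin is also called heavy when $\gamma\ge1$. Since $\operatorname{osc}\Lambda_{II}\le\delta\max_Ig_i$ on a bin of length $\delta$, every heavy bin eventually satisfies (A.7).

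Pick a representative index in each nonempty bin other than the bottom one. Let $J$ consist of the representatives, the indices in margins, and the indices outside heavy bins. Eventually $|J|\le\delta_0n$ and $z_i\ge z_0/2$ on $J$.

*Step 2: averaging over heavy bins.* On each heavy bin, replace $E$ by its average and $\Gamma$ by its maximum. Call the results $\bar E$ and $\bar\Gamma$. Let $\mathcal G$ be generated by $\Lambda$, the eigenvectors outside heavy bins, and the span of each heavy bin.

Given $\mathcal G$, we have $V=V_0O$, where $V_0$ is fixed and $O$ is block diagonal. Each heavy block of $O$ has a law of the type in Lemma 4. Inequality (A.6) implies
$$a\,OEO'\preceq\bar\Gamma^{1/2}V_0'\Theta V_0\bar\Gamma^{1/2}\preceq e^\epsilon b\,OEO',\tag{A.8}$$
and the middle term is $\mathcal G$-measurable.

The event that (A.6) holds while its conditional probability given $\mathcal G$ is below $n^{-2}$ has probability at most $n^{-2}$, so we may discard it. Otherwise, (A.7) and Lemma 4 show that the conditional mean of $OEO'$, given $\mathcal G$ and (A.6), is within $4\epsilon$ of $\bar E$ in norm. To check this, test each heavy block against a fixed unit vector. The block has size at least a constant multiple of $n$, so conditioning leaves an exceptional probability of at most $2n^2e^{-c_\epsilon n}$.

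Take this conditional mean in (A.8). Then conjugate by $O$, which commutes with $\bar E$ and $\bar\Gamma$, and return from $\bar\Gamma$ to $\Gamma$. With $a_1=(1-C\epsilon)a$ and $b_1=(1+C\epsilon)b$, we obtain
$$a_1\bar E+\epsilon I\preceq T\preceq b_1\bar E-\epsilon I.\tag{A.9}$$

*Step 3: changing the entries in $J$.* Let $P$ project onto the coordinates outside $J$. For $\nu\in\{a_1,b_1\}$ put
$$\mathcal S_\nu=\big[T-TP(PTP-\nu P\bar E)^{-1}PT\big]_{JJ},$$
with the inverse taken on the range of $P$. Under (A.9), the inverted matrix has spectrum in $[\epsilon,C]$ or in $[-C,-\epsilon]$. Approximate $1/x$ there by a polynomial, and apply Lemma 5 to words in $T$, $P$ and $P\bar E$. This makes both matrices $\mathcal S_\nu$ $(\epsilon/3,\delta_0)$-regular.

Let $\tilde E$ be diagonal and equal to $\bar E$ outside $J$. By Schur complementation, $a_1\tilde E\preceq T\preceq b_1\tilde E$ is equivalent to
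$$a_1\tilde E_{JJ}\preceq\mathcal S_{a_1},\qquad\mathcal S_{b_1}\preceq b_1\tilde E_{JJ}.$$
For $\tilde E=\bar E$, both hold with slack $\epsilon$. By regularity they still hold whenever each $\tilde E_{ii}$, $i\in J$, is a convex combination of values $\bar E_{jj}$, with $j\in J$ and $j$ $\delta_0$-close to $i$.

*Step 4: interpolation.* Give each nonempty bin the value of $\bar E$ at its representative, or the common value in the case of the bottom bin. Give each empty bin the value of its left neighbor, or $1$ if it has none. Let $\vartheta(z)$ equal the value of the bin containing $z$, except on margins, where it moves linearly to the value of the next bin.

The entries $\tilde E_{ii}=\vartheta(z_i)$ meet the conditions of Step 3. Hence $\eta(\lambda)=(1+\lambda)/\vartheta(\log(1+\lambda))$ has loss at most $b_1/a_1$. The function $\vartheta$ takes values in $[c,1]$, is $1/\delta'$-Lipschitz, and is constant beyond $R$. Such shrinkers form a compact subset of $\mathcal E$. $\square$

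**Proof of Theorem 1.** By the uniformity in (2.5), $\liminf_n\min_{\eta\in\mathcal E_\epsilon}L(\eta(S))\ge\kappa^*$. Lemma 6 then gives $\liminf L(\hat\Sigma)\ge\kappa^*/(1+C\epsilon)$. Let $\epsilon\to0$.

For attainment, move along a minimizing sequence in (2.4) slowly enough that the deviation probabilities in (2.5), at tolerances tending to zero, stay below $n^{-2}$. $\square$

### A.3 Proofs for Section 4

We use two classical results. First [15], the eigenvalue distribution of $S$ converges a.s. to a law $\mu$. The Stieltjes transform $\underline m$ of $(1-\gamma)\delta_0+\gamma\mu$ satisfies $z=\mathsf z(\underline m(z))$, where
$$\mathsf z(m)=-\frac1m+\gamma\int\frac{t\,dH(t)}{1+tm}.$$
In particular, $\mu$ determines $H$. Second [16], if $m\ne0$ is real, $-1/m\notin\operatorname{supp}H$ and $\mathsf z'(m)>0$, then $\mathsf z(m)$ lies outside the support of this companion law, and $\underline m(\mathsf z(m))=m$.

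**Proof of Lemma 7.** Let $\tilde\ell_j$ be the $j$th largest eigenvalue of $\tilde\Sigma$. Under $\tilde\Sigma$, with probability $1-e^{-cn}$, the $j$th sample eigenvalue is at least $\tilde\ell_j/9$ for all $j\le n/4$. Members of $\mathcal C_n$ therefore satisfy $\tilde\ell_j\le9\lambda_j$ for these $j$. Their eigenvalue distributions are thus tight, and a subsequence has a limit $(\tilde H,\tilde F)$.

On the event (2.2), the eigenvalues of $N$ are uniformly Lipschitz in $Z$. By Gaussian concentration, the quantile intervals for $1/(1+\lambda_i)$ under $\tilde\Sigma_n$ have lengths tending to zero, uniformly in $i$. So the observed eigenvalues and a fresh sample from $\tilde\Sigma_n$ have the same limiting distribution and the same limiting spectrum. Hence $\tilde H=H$ and, by (2.5),
$$\bigcup_{\ell\in F}\operatorname{sp}\mathbf n_\ell=\bigcup_{\ell\in\tilde F}\operatorname{sp}\mathbf n_\ell .$$

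Let $\lambda>0$ lie outside $\operatorname{supp}\mu$. Then $1/(1+\lambda)\in\operatorname{sp}\mathbf n_\ell$ exactly when $\mathbf w-\lambda\boldsymbol\theta_\ell$ is not invertible. The element $(w+\theta)^{-1/2}\theta(w+\theta)^{-1/2}$ has the law of $1/(1+x)$ for $x\sim\mu$, and $\varphi$ is faithful. So the block $w-\lambda\theta$ is invertible, and its Schur complement is
$$1-\frac\lambda\ell-\gamma\int\frac{x\,d\mu(x)}{x-\lambda}=-\lambda\Big(\frac1\ell+\underline m(\lambda)\Big).$$
Each such $\lambda$ therefore arises from at most one $\ell$. By [16], every finite $\ell\notin\mathcal I$ gives such a $\lambda$, namely $\mathsf z(-1/\ell)$; it is positive because $\underline m(\lambda)<0$. So $F$ and $\tilde F$ have the same finite points outside $\mathcal I$.

Finally, $\infty\in F$ if and only if $\lambda_1\to\infty$, since $\lambda_1/\|\Sigma\|$ is eventually bounded above and below. The same holds for $\tilde F$. $\square$

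**Proof of Theorem 2.** By a union bound, eventually $\Sigma\in\mathcal C_n$ and $L(\eta^{(k)}(S))\le Q_n(k,\Sigma)$ for all $k\le n$. If also $\Sigma\in\mathcal C_n^\delta$, then for every fixed $k$,
$$L(\hat\Sigma^\delta)\le\sup_{\tilde\Sigma\in\mathcal C_n^\delta}Q_n(k,\tilde\Sigma).$$
Along a sequence with limit $(H,\tilde F)$, the exponential bound in (2.5) gives $Q_n(k,\tilde\Sigma_n)\to K(\eta^{(k)};H,\tilde F)$. Moreover $K$ increases with $\tilde F$.

For (a), Lemma 7 gives $\tilde F\subset F\cup\mathcal I$. Take the infimum over $k$.

For (b), Lemma 7 gives $F\subset\tilde F$ for every limit of members of $\mathcal C_n$. Hence $\Sigma\in\mathcal C_n^\delta$ eventually. Limits of members of $\mathcal C_n^\delta$ lie in the closed $\delta$-neighborhood $F^\delta$ of $F$. Thus $\limsup L(\hat\Sigma^\delta)\le K(\eta^{(k)};H,F^\delta)$. Let $\delta\to0$, using continuity in $\ell$, and then take the infimum over $k$. Theorem 1 gives the reverse inequality. $\square$

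### A.4 Proofs of Theorems 3 and 4

**Proof of Theorem 3(a).** *Upper bound.* If $\ell_1\le\ell_1^+$, a shrinker that is constant on the sample spectrum has limiting loss $\ell_1$. Suppose $\ell_1>\ell_1^+$, and let $\eta=1$ on $[0,(1+\sqrt\gamma)^2]$.

For finite $x=\ell-1>\sqrt\gamma$, formula (5.1) shows that $A(\ell,\eta)$ is the identity apart from a $2\times2$ block. Its characteristic polynomial is
$$\nu(\nu-\beta)-\frac{\eta(\lambda(\ell))}{\ell\rho}(\nu-\rho),\qquad \beta=\frac x{x+\gamma},\qquad\rho=\frac{x+\gamma}{(1+\gamma)x+2\gamma}.$$
Its roots satisfy $\nu_-+\nu_+-\nu_-\nu_+/\rho=\beta$. We have $\beta>\rho$ for $x>\sqrt\gamma$, and $\beta=\rho=1/(1+\sqrt\gamma)$ at $x=\sqrt\gamma$.

Let $a<b$ be the roots of $\nu^2-2\beta_1\nu+\beta_1\rho_1$, where the subscript refers to $\ell_1$. Then $b/a=\kappa_1^*(\ell_1)$, and $\ell_1>\ell_1^+$ gives $b\ge1$ and $a\ge1/\ell_1$. The function
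$$x\mapsto(x+\gamma)(a+b-ab/\rho-\beta)$$
is affine. At $0$ it equals $2\gamma\beta_1(1-\rho_1)>0$. It vanishes at $x_1$, or is constant if $x_1=\infty$. So on $[\sqrt\gamma,x_1]$,
$$a+b-ab/\rho\ge\beta,\qquad\text{equivalently}\qquad(b-\rho)(\rho-a)\ge\rho(\beta-\rho),\tag{A.10}$$
strictly for $x<x_1$. It follows that $a<\rho$ throughout. In particular $1/a>1+\sqrt\gamma$.

Take $\eta=1$ up to $\lambda(1/a)$, and
$$\eta(\lambda(\ell))=\ell\rho\,\frac{a(\beta-a)}{\rho-a},\qquad 1/a<\ell\le\ell_1 .$$
This is the shrinker $\eta_m^*$ of [6], and it extends to a member of $\mathcal E$. For $\ell\le1/a$, the spectrum of $A(\ell,\eta)$ is $\{1/\ell,1\}\subset[a,b]$. For larger finite $\ell$, we have $\nu_-=a$, and then $\nu_+\le b$ by (A.10). The case $\ell=\infty$ follows by continuity. Hence $K\le\kappa_1^*(\ell_1)$.

Since $a<\rho$, the ratio $\eta(\lambda)/(1+\lambda)$ is jointly continuous in $(\lambda,\ell_1,\gamma)$ on $\lambda\le\lambda(\ell_1)\le\infty$. It joins the constant rule continuously at $\ell_1=\ell_1^+$. By (2.5), tuning with the observed $\lambda_1$ and $p/n$, as in [6], therefore does not change the limit.

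*Pathwise lower bound for $\ell_1>\ell_1^+$.* We use a localization bound. If $u$ is a unit eigenvector of $Y$, and $f=1$ at its eigenvalue, then
$$|u'Qu-q|\le\|f(Y)(Q-qI)f(Y)\|.\tag{A.11}$$
Lemma 2 gives the limit of the right side.

Take $Y=N$ and $Q=B^{\pm1}$, and let $f$ be a narrow bump around $1/(1+\lambda(\ell_1))$. For finite $\ell\in[1,\ell_1]$, the operator $f(\mathbf n_\ell)$ has rank at most one, and it vanishes unless $\ell$ is near $\ell_1$. On its range, the Rayleigh quotients of $\mathbf b_\ell$ and $\mathbf b_\ell^{-1}$ are
$$\frac{1+\lambda(\ell)}{\ell\rho}\qquad\text{and}\qquad\frac{\ell\beta}{1+\lambda(\ell)}.$$
Both are continuous up to $\ell=\infty$. By (2.1), it follows that $(v_1'\Sigma v_1)(v_1'\Theta v_1)\to\beta_1/\rho_1$.

The vector $v_1$ is an eigenvector of every OE estimate. So Kantorovich's inequality bounds this product by $(L+1)^2/(4L)$. As $\beta_1/\rho_1=(a+b)^2/(4ab)$, we get $\inf_{OE}L\ge b/a-o(1)$.

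*Pathwise lower bound for $1<\ell_1\le\ell_1^+$.* Now $\Sigma$ is bounded and $c_{\ell_1}^2\le\frac12$. Suppose $a\Sigma\preceq V\operatorname{diag}(d)V'\preceq b\Sigma$. The errors below are uniform in $a,b,d$.

Use (A.11) with $Y=S$, $Q=\Sigma$ and $q=1$. The limit of the right side is $\max_{\ell\in F}(\ell-1)\int f^2d\mu_\ell$. By Dini's theorem, this tends to zero as $f$ narrows to a point of $[(1-\sqrt\gamma)^2,(1+\sqrt\gamma)^2]$. So $d_i\le b(1+o(1))$ for all $\lambda_i$ within $o(1)$ of that interval. When $\gamma>1$, the same bound holds on the null space, which by a dimension count contains a unit vector $v$ with $v'\Sigma v\to1$.

Let $u$ be a top eigenvector of $\Sigma$. By (A.11) with $Y=\Sigma$, we have $u'q(S,\Sigma)u\to e^*q(\mathbf s_{\ell_1},\boldsymbol\sigma_{\ell_1})e$ for all polynomials $q$.

Choose a continuous $f$ with $|f|\le1$, equal to $-c_{\ell_1}^2/(1-c_{\ell_1}^2)$ on $\operatorname{supp}\mathrm{MP}_\gamma$, and equal to $1$ at the outlier of $\mu_{\ell_1}$ if there is one. Then $\int f\,d\mu_{\ell_1}=0$. So $\tilde u=f(S)u$ satisfies $\tilde u'\Sigma\tilde u\to\int f^2d\mu_{\ell_1}$. The measure $(1-f^2)\mu_{\ell_1}$ lives on $\operatorname{supp}\mathrm{MP}_\gamma$, and always $d_i\le b\|\Sigma\|$. Therefore
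$$a\,u'\Sigma u\le u'\hat\Sigma u=\tilde u'\hat\Sigma\tilde u+\sum_i(1-f(\lambda_i)^2)(v_i'u)^2d_i\le b(1+o(1)).$$
Thus $b/a\ge\ell_1-o(1)$. The case $\ell_1=1$ is trivial. $\square$

**Proof of Theorem 3(b).** Since $1\in F$, we may restrict to $a<\eta<b$ on $\operatorname{supp}\mathrm{MP}_\gamma$. The constraint $a\boldsymbol\sigma_\ell\preceq\eta(\mathbf s_\ell)\preceq b\boldsymbol\sigma_\ell$ is then a rank-one inequality, equivalent to
$$(\ell-1)\int\frac{a\,d\mu_\ell}{\eta-a}\le1\quad(\ell>1),\qquad (1/\ell-1)\int\frac{\eta\,d\mu_\ell}{b-\eta}\le1\quad(\ell<1).$$
We have $(\ell-1)k_\ell=\gamma\ell/(\lambda(\ell)-\lambda)$ and $(1/\ell-1)k_\ell=\gamma/(\lambda-\lambda(\ell))$. Also $\lambda(\ell)$ decreases on each side of $1$ within $|\ell-1|\le\sqrt\gamma$. So only $\ell_\pm$ matter.

Put $q=(\eta-a)/(b-\eta)$ and $\kappa=b/a$. The two constraints become
$$\int q^{-1}d\mu_{\ell_+}\le\frac{\kappa-\ell_+}{\ell_+-1},\qquad\int q\,d\mu_{\ell_-}\le\frac{\ell_--1/\kappa}{1-\ell_-}.$$
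By Cauchy–Schwarz, the product of the left sides is at least $\Omega^2$. This value is attained by $q\propto\sqrt{k_{\ell_+}/k_{\ell_-}}$, or approached by truncations if a spike is critical. The scale of $q$ is free, so the equation follows. Finally, $\Omega<1$ because $\mu_{\ell_+}\ne\mu_{\ell_-}$. $\square$

**Proof of Theorem 3(c).** Draw $n_0\Theta$ from the white Wishart law with $n_0$ degrees of freedom, where $p/n_0\to\gamma_0$. Then [Spectrum] holds a.s., for small $\tau$. By conjugacy,
$$T_0=(n_0I+n\Lambda)^{1/2}M(n_0I+n\Lambda)^{1/2}$$
is white Wishart with $n+n_0$ degrees of freedom, independently of $\Lambda$. The linear rule has loss $\kappa(T_0)+o(1)$, which tends to the stated value.

For any $\eta\in\mathcal E$, the loss is the least $b/a$ with $aE\preceq T_0\preceq bE$, where $E=(n_0I+n\Lambda)\eta(\Lambda)^{-1}$ has bounded condition number. The extreme eigenvectors $x_\pm$ of $T_0$ are uniform on the sphere and independent of $E$. Hence $x_+'Ex_+/x_-'Ex_-\to1$, and $b/a\ge\kappa(T_0)-o(1)$. $\square$

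**Proof of Theorem 4.** (a) Let $\Pi=\Sigma_h-I$, and mix over Haar rotations of $\Sigma_h$. Under $\Sigma=I$, the likelihood ratio has second moment $\mathbb E\det(I-\Pi O\Pi O')^{-n/2}$, with $O$ Haar. The matrix $\Pi O\Pi O'$ has at most two nonzero eigenvalues. Their moduli are at most $h^2\|O_2\|^2$, where $O_2$ is a $2\times2$ submatrix of $O$. For small $h$, the second moment is therefore at most
$$\mathbb Ee^{2nh^2\|O_2\|_F^2}\le\mathbb Ee^{8nh^2O_{11}^2}\le(1-16nh^2/p)^{-1/2}=O(1).$$
So events determined by $\Lambda$ whose probability tends to one under $I$ also have this property under $\Sigma_h$.

The event $\{\kappa(\hat\Sigma)\le1+c\}$ is of this kind. On it, the loss at $\Sigma_h$ is at least $\kappa(\Sigma_h)/(1+c)$. By Theorem 3(b), this exceeds $\kappa_h^*+c$ for small $c$.

(b) Since $\Omega\to1$ as $h\to0$, Theorem 3(b) gives $\kappa_h^*=1+2h+o(h)$. Put $u=V'e_1$ and $v=V'e_p$. Let $\Xi$ be diagonal, with entries $\operatorname{sign}(u_i^2-v_i^2)$ for $i\le\min(n,p)$ and $0$ otherwise. Then
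$$u'\Xi u-v'\Xi v=\sum_{i\le\min(n,p)}|u_i^2-v_i^2|.$$
Under Haar measure, this Lipschitz function has mean tending to $4c_1/\pi$, where $c_1=\min(1,1/\gamma)$. It exceeds $c_1$ outside probability $e^{-c_2n}$. When $\lambda_1$ is bounded, the density (3.1) is at most $e^{Chn}$. So for small $h$ it eventually exceeds $c_1$ under $\Sigma_h$ as well.

For each realization, $V(I+th\Xi)V'$ is the value of some OE procedure. Its pivot has the eigenvalues of a symmetric matrix
$$I+h(vv'-uu'+t\Xi)+O(h^2).$$
First-order perturbation of the simple eigenvalues $\pm1$ gives
$$\operatorname{osc}(vv'-uu'+t\Xi)\le2-c_1t+Ct^2.$$
Fix $t$ small. Then eventually $\inf_{OE}L\le1+(2-c_1t/2)h+O(h^2)$, which is smaller than $\kappa_h^*$ for small $h$. $\square$
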